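\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\hat{\mathcal C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{result}{Theorem}

\title{Resolvent and Spectrum of Thiemann's Hamiltonian Constraint on Trivalent Spin Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spectrum of the euclidean term of Thiemann's hamiltonian constraint, symmetrized with its adjoint, on trivalent spin networks. No cutoff is imposed on the spins or on the graphs. The resolvent is a branching continued fraction with explicit coefficients. The spectrum is the real line. Apart from the eigenvalue zero it is purely absolutely continuous, with infinite multiplicity. For large generic spins the spectral density converges to a semicircle, uniformly on compact subsets of the open band, zero included. We also construct normalizable solutions of the constraint that are supported on infinitely many graphs.
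\end{abstract}

\section{Introduction}

The dynamics of canonical quantum gravity is encoded in the hamiltonian constraint operator (HCO). Physical states are to be extracted from its spectral decomposition at zero. When dust is used as a clock, the same operator generates the evolution, and the rest of its spectrum matters too. In loop quantum gravity a well defined HCO has been available since the work of Thiemann \cite{QSD,QSD2}. It adds an edge to the graph each time it acts, so even a single vertex generates an infinite family of graphs.

Borissov, De Pietri and Rovelli \cite{BDR} computed the matrix elements of the euclidean HCO on trivalent vertices. Their calculation has been extended to holonomies of higher spin \cite{GR}, to four-valent vertices \cite{ATZ} and to the lorentzian term \cite{ALZ}, and it has been redone in other conventions \cite{YM}. Guedes, Mena Marug\'an, Vidotto and M\"uller \cite{GMVM} iterated a symmetric graph-changing HCO numerically, obtaining the first orders of the evolution. They also wrote solutions as formal series.

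Much less is known about the spectrum. Thiemann observed that the operator of \cite{QSD} can be symmetrized by adding its adjoint. He set this route aside because the matrix elements were not yet available \cite[section 3.2.1]{QSD2}. Lewandowski and Sahlmann \cite{LS} proposed to solve a constraint symmetrized in this way by spectral decomposition. Self-adjointness was proved in \cite{ZLM} for a different hamiltonian on simple graphs, and near-zero modes of truncated models have been studied numerically \cite{SS}. To our knowledge, the spectrum of Thiemann's graph-changing operator has not been found on any sector where it acts non-trivially.

In this work we find it on the sector treated in \cite{BDR}. We pass from the matrix elements of the HCO to those of its resolvent, and prove three statements.
\begin{itemize}
\item At large generic spins the spectral density tends to a semicircle with an explicit radius (Theorem \ref{th:sc}).
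\item For all spins, the spectral density is locally bounded above and below away from zero (Theorem \ref{th:bound}).
\item For every lapse that does not vanish at all the active vertices, the operator is unitarily equivalent to $0\oplus E$. Here $0$ acts on an infinite dimensional space and $E$ is multiplication by the variable on $L^2(\mathbb R;\ell^2)$ (Theorem \ref{th:main}).
\end{itemize}

We rely on two known tools. The first is the recursion for Green functions on a tree, which Keller, Lenz and Warzel \cite{KLW} analyzed for trees with finitely many types of nodes. The second is the stability inequality for quadratic vector equations of Ajanki, Erd\H os and Kr\"uger \cite{AEK}. Their theorems do not apply here: there are infinitely many types, the coefficients are unbounded and not symmetric, and some transitions cannot be reversed. We overcome this with counting arguments. These are in the spirit of the relation between zero modes and matchings on trees \cite{BLS}.

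We consider only the euclidean term, in the first ordering of \cite{BDR}. We keep the loop assignment of \cite{QSD}, in which each action creates a new arc. The symmetric operators of \cite{QSD2,GMVM} that reuse existing arcs are different operators. We take no position on the physical correctness of the HCO.

Section 2 fixes the framework. Section 3 puts the matrix elements in factorized form, and section 4 derives the resolvent. The spectrum is calculated in section 5. Three technical steps are in the appendices.

\section{Loop quantum gravity}

\subsection{State space}

We work in the kinematical Hilbert space, with piecewise analytic graphs. We consider gauge invariant spin networks whose vertices have valence at most three. Such a state is fixed, up to a phase, by its graph and spins. A trivalent vertex is \emph{active} if the tangents of its edges are linearly independent.

Let the edges at an active vertex $v$ be outgoing, with spins $j_i$, and put $n_i=2j_i+1$. A \emph{type} is a triple $x=(n_1,n_2,n_3)$ of positive integers that has odd sum and satisfies the strict triangle inequalities. Its \emph{perimeter} is $|x|=n_1+n_2+n_3$. A type is \emph{proper} if all $n_i\ge2$. The other types, $(1,n,n)$ up to order, describe a vertex that has lost an edge. We call them \emph{leaves}.

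\subsection{Operators}

Let $h_i$ be the parallel transport along an initial segment of the $i$th edge. The angular momentum $J_i$ of that edge at $v$ satisfies $[J_i^a,h_i]=-\frac12\sigma^ah_i$ and $J_i^2=(n_i^2-1)/4$. On gauge invariant states $J_1+J_2+J_3=0$.

The volume $\hat V$ is that of Ashtekar and Lewandowski \cite{AL}. It vanishes at vertices with coplanar tangents and at gauge invariant trivalent vertices. At an active vertex with total spin $1/2$ it is a multiple of the identity \cite[appendix A]{BDR}. In suitable units the multiple is $\Phi^{1/4}$, where
\begin{equation}
\Phi(n_1,n_2,n_3)=\big[(n_1+n_2)^2-n_3^2\big]\big[n_3^2-(n_1-n_2)^2\big]
\end{equation}
is Heron's polynomial. It is symmetric in its three arguments.

\section{Thiemann's hamiltonian constraint operator}

\subsection{The tree of states}

Up to a constant factor, the HCO at $v$ is
\begin{equation}\label{H}
\hat H=\sum_{(ijk)}\Tr\big[(h_{\alpha_{ij}}-h_{\alpha_{ij}}^{-1})\,h_k\hat Vh_k^{-1}\big],\qquad h_{\alpha_{ij}}=h_i\,u\,h_j^{-1},
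\end{equation}
summed over cyclic permutations. Here $u$ is the transport along a new arc joining the edges $i$ and $j$. The arc is attached closer to $v$ than all earlier vertices, by a rule that depends only on the graph near $v$. Its end points are not active.

The arc carries spin $1/2$. The two segments between $v$ and the arc change spin by $\pm1/2$, and all other spins are kept. Any two arcs at $v$ meet a common edge, so the resulting state records their order of creation and all earlier spins. Different histories therefore give orthogonal states. Each spin network descends from a unique \emph{source}, a state without a parent \cite[section 1]{QSD2}.

A source of type $x$ and its descendants are thus the nodes of a rooted tree $T_x$. The space $\ell^2(T_x)$ is invariant under $\hat H$, which adds an arc, and under its adjoint, which removes one. The symmetric HCO is
\begin{equation}
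\C=\hat H+\hat H^\dagger .
\end{equation}
The omitted constant only rescales $\C$, because its phase can be absorbed in the basis vectors of the tree. We write $\C_x$ for the restriction to $\ell^2(T_x)$.

\subsection{Matrix elements}

The matrix elements of $\hat H$ are known \cite{BDR,GR,YM}. We need them in an orthonormal basis and with their zeros visible, so we give a short derivation. Let $\psi$ be a normalized spin network of proper type $x$, and define
\begin{equation}
D_k=\Phi(n_i,n_j,n_k+1)^{1/4}-\Phi(n_i,n_j,n_k-1)^{1/4}.
\end{equation}

The components of $h_k^{-1}\psi$ have total spin $1/2$ at $v$, so $\hat V$ acts on them as a function of $J_k^2$. We have $h_kJ_k^ah_k^{-1}=J_k^a+\sigma^a/2$. The projectors on spin $j_k\pm1/2$ are $(n_k\pm1)/2n_k\pm\sigma\cdot J_k/n_k$. Hence the traceless part of $h_k\hat Vh_k^{-1}\psi$ is $(D_k/n_k)\,\sigma\cdot J_k\psi$.

Write $h=h_{\alpha_{ij}}$ and $W=\Tr h$. Then
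\[
[J_i^2,W]=-\Tr(\sigma^ah)J_i^a+\tfrac34W,\qquad [J_j^2,W]=\Tr(\sigma^ah)J_j^a+\tfrac34W .
\]
By gauge invariance, the $k$th term of (\ref{H}) acts as
\begin{equation}\label{comm}
\frac{2D_k}{n_k}\Tr(h\,\sigma\cdot J_k)\psi=\frac{2D_k}{n_k}\,[J_i^2-J_j^2,W]\,\psi .
\end{equation}

Expand $W\psi=\sum_{\epsilon,\epsilon'=\pm1}\sqrt{p_{\epsilon\epsilon'}}\,\psi_{\epsilon\epsilon'}$. Here $\psi_{\epsilon\epsilon'}$ is a normalized spin network in which $(n_i,n_j)$ has become $(n_i+\epsilon,n_j+\epsilon')$. Under Haar integration over $u$, the four functions $W$ and $\Tr(\sigma^ah)$ are orthonormal. This gives
\[
\sum p=1,\quad \sum\epsilon p=\frac1{n_i},\quad \sum\epsilon'p=\frac1{n_j},\quad \sum(\epsilon n_i-\epsilon'n_j)^2p=n_k^2-1 .
\]
The middle two relations come from $\langle W\psi,[J^2,W]\psi\rangle=3/4$, and the last from the norm of (\ref{comm}). The four relations determine $p$. The transition from $x$ to the type $y$ obtained by the step $(\epsilon,\epsilon')$ therefore has amplitude
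\begin{equation}\label{a}
a_{xy}=\frac{D_k}{n_k}(\epsilon n_i-\epsilon'n_j)\sqrt{p_{\epsilon\epsilon'}},\qquad
p_{\epsilon\epsilon'}=\epsilon\epsilon'\,\frac{(\epsilon n_i+\epsilon'n_j+1)^2-n_k^2}{8n_in_j}.
\end{equation}
We put $S_{xy}=a_{xy}^2$. If $S_{xy}>0$ we call $y$ a \emph{child} of $x$ and write $x\to y$. Leaves have no children. The last of the four relations gives
\begin{equation}\label{t}
t(x)^2:=\sum_yS_{xy}=\sum_k(1-n_k^{-2})D_k^2 .
\end{equation}

\subsection{Allowed transitions}

The zeros of $D_k$ follow from the identity
\begin{equation}\label{P}
\Phi(n_i,n_j,n_k+1)-\Phi(n_i,n_j,n_k-1)=8n_kP_k,\qquad P_k=n_i^2+n_j^2-n_k^2-1 .
\end{equation}
Let $x$ be proper. By (\ref{a}), a step on the edges $i,j$ gives a child $y$ exactly when
\begin{equation}\label{allowed}
y\text{ is a type},\qquad \epsilon n_i\ne\epsilon'n_j,\qquad P_k(x)\ne0 .
\end{equation}
Both $|\epsilon n_i-\epsilon'n_j|$ and $n_in_jp_{\epsilon\epsilon'}$ are unchanged when the step is reversed. So if $y$ is proper, the reverse step fails only when $P_k(y)=0$. When both steps are allowed,
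\begin{equation}\label{ratio}
\frac{S_{xy}}{S_{yx}}=\frac{D_k(x)^2}{D_k(y)^2}\,\frac{(n_i+\epsilon)(n_j+\epsilon')}{n_in_j}.
\end{equation}

We call a proper type \emph{right} if some $P_k$ vanishes. Up to order it is then $(a,b,c)$ with
\begin{equation}\label{right}
a^2+b^2=c^2+1,\qquad 4\le a,b<c .
\end{equation}
Indeed, $a=2$ or $a=3$ would force $b=1$. In particular, $P_k\neq0$ unless $n_k$ is strictly the largest entry. There are infinitely many right types, the first being $(5,5,7)$ and $(4,7,8)$.

We shall need some routes between types. Order the entries so that $n_3$ is largest, and call $n_1+n_2-n_3$ the \emph{defect}. It is odd and positive. If it is at least $3$, the step $(0,-1,1)$ lowers it by two and leads to a proper type. This step and its reverse are both allowed. Repeating it, we reach at constant perimeter one of the \emph{flat} types
\[
F(p,q)=(p,q,p+q-1),\qquad p,q\ge2 .
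\]
Among flat types, the steps $p\to p\pm1$ and $q\to q\pm1$ are all allowed. Hence, up to order, any proper type can be reached from any other through proper types.

\section{The resolvent}

By (\ref{P}) we have $|D_k|^4\le8n_k|P_k|$, so $t(x)\le{\rm const}\,|x|^{3/4}$. The perimeter grows by at most two in each step, and $\hat H$ maps distinct nodes to orthogonal vectors. For any basis vector $\delta$ it follows that $\|\C^l\delta\|\le{\rm const}^l\,(l!)^{3/4}$. Nelson's theorem \cite[theorem X.39]{RS} shows that $\C_x$ is essentially self-adjoint on finite combinations of spin networks. We use the same symbol for its closure.

Let $\delta_x$ be the root, $\mu_x$ its spectral measure, and
\[
G_x(z)=\langle\delta_x,(\C_x-z)^{-1}\delta_x\rangle=\int\frac{d\mu_x(E)}{E-z},\qquad \im z>0 .
\]
Removing the root splits $T_x$ into the trees $T_y$ of its children. The Schur complement formula gives
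\begin{equation}\label{rec}
-\frac1{G_x}=z+\sum_yS_{xy}G_y .
\end{equation}
For the node reached along $x=x_0\to\dots\to x_l$ it gives
\begin{equation}\label{off}
\langle\delta_{x_0\dots x_l},(\C_x-z)^{-1}\delta_x\rangle=G_{x_0}\prod_{r=1}^l(-a_{x_{r-1}x_r}G_{x_r}).
\end{equation}

Iterating (\ref{rec}) from $G=-1/z$ produces the Green functions of the tree cut at increasing depths. These operators converge to $\C_x$ on a core, so the resulting continued fraction converges to $G_x$ \cite[theorem VIII.25]{RS}. In particular, $G_x$ does not depend on the order of the entries of $x$.

The imaginary part of (\ref{rec}) reads
\begin{equation}\label{imag}
\frac{\im G_x}{|G_x|^2}=\im z+\sum_yS_{xy}\im G_y .
\end{equation}
As in \cite{AEK}, this bounds the symmetric matrix $M_{xy}=(S_{xy}S_{yx})^{1/2}|G_x||G_y|$. With $v=\im G$ and $f\ge0$,
\[
2M_{xy}f_xf_y\le|G_x|^2S_{xy}\frac{v_y}{v_x}f_x^2+|G_y|^2S_{yx}\frac{v_x}{v_y}f_y^2 .
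\]
Summing and using (\ref{imag}), we find that $M$ has norm at most one on $\ell^2$ of the types. In particular,
\begin{equation}\label{M}
|G_x|^2\sum_yS_{xy}S_{yx}|G_y|^2\le1 .
\end{equation}
Thus, when $G_x$ diverges, $G_y$ tends to zero for every child $y$ with $y\to x$. This is the mechanism behind the rest of the paper.

\section{Calculation of the spectrum}

\subsection{Large spins}

Let $\xi$ be a non-degenerate triangle with three different sides $\xi_k$ and no right angle, and let $\gamma_k$ be its angles. A sequence of types $x_\nu$ has \emph{shape} $\xi$ if $|x_\nu|\to\infty$ and $x_\nu/|x_\nu|\to\xi/|\xi|$.

Along such a sequence, $D_k\to2\partial_k\Phi^{1/4}(\xi)=2R\cos\gamma_k/\sqrt\Delta$, where $R$ is the circumradius and $\Delta$ the area of $\xi$. Therefore $t(x_\nu)\to t$, with
\begin{equation}\label{radius}
t^2=\frac{2(\cos^2\gamma_1+\cos^2\gamma_2+\cos^2\gamma_3)}{\sin\gamma_1\sin\gamma_2\sin\gamma_3}.
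\end{equation}

\begin{result}\label{th:sc}
Let $x_\nu$ have shape $\xi$. If $\im z_\nu>0$ and $z_\nu\to E\in(-2t,2t)$, then
\[
G_{x_\nu}(z_\nu)\to m(E)=\frac{-E+i\sqrt{4t^2-E^2}}{2t^2}.
\]
\end{result}

No relation between $\im z_\nu$ and $|x_\nu|$ is assumed. The convergence is therefore uniform up to the real axis. On any compact subinterval of $(-2t,2t)$, the measure $\mu_{x_\nu}$ is absolutely continuous for large $\nu$, and its density converges uniformly to $\sqrt{4t^2-E^2}/2\pi t^2$.

\medskip\noindent\emph{Proof.} The twelve steps $d$ generate the lattice $\Lambda$ of integer vectors with even sum. Two points of $\Lambda$ are neighbors if they differ by a step. By (\ref{a}), for each fixed $u\in\Lambda$,
\[
S_{x_\nu+u,\,x_\nu+u+d}\to s_d,\qquad s_d=s_{-d}>0,\qquad\sum_ds_d=t^2 .
\]
Positivity uses the assumptions on $\xi$. Pass to a subsequence along which each $G_{x_\nu+u}(z_\nu)$ has a limit $g_u\in\mathbb C\cup\{\infty\}$, and each entry of $M$ has a limit. The limit matrix, still denoted $M$, has norm at most one.

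We first show that the set $I=\{u:g_u=\infty\}$ is empty. By (\ref{M}), $g_u=0$ at each neighbor $u$ of a point of $I$. So no two points of $I$ are neighbors. At such a neighbor $u$, multiply (\ref{rec}) by $G_{x_\nu+u}$ and take the limit. Only the terms with an infinite factor survive, and we get
\begin{equation}\label{dom}
\sum_{u'\in I}M_{uu'}\ge1 .
\end{equation}

The twelve steps split into four triples of mutual neighbors,
\[
\{(\epsilon_1,\epsilon_2,0),\ (\epsilon_1,0,\epsilon_3),\ (0,\epsilon_2,\epsilon_3)\},\qquad\epsilon_1\epsilon_2\epsilon_3=1 .
\]
Hence each point has at most four neighbors in $I$. Let $I_r$ be the part of $I$ within $r$ steps of the origin, and let $N_r$ be the set of neighbors of $I_r$. Counting pairs gives $|N_r|\ge3|I_r|$. Summing (\ref{dom}) over $N_r$ gives
\[
|N_r|\le\big(|N_r|\,|I_{r+2}|\big)^{1/2}.
\]
So $|I_{r+2}|\ge3|I_r|$. Since balls in $\Lambda$ grow polynomially, $I$ is empty.

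This holds for every sequence of shape $\xi$ and every $z_\nu\to E$. If the values $g_u$ were unbounded, a diagonal choice among the sequences $x_\nu+u$ would give a new sequence with $g_0=\infty$. Hence $g$ is bounded, and it solves
\begin{equation}\label{lim1}
-1/g_u=E+\sum_ds_d\,g_{u+d},\qquad\im g_u\ge0 .
\end{equation}
This equation also bounds $|g_u|$ away from zero.

By (\ref{imag}), the ratios of $\im G$ at neighboring points stay bounded. Along a further subsequence, $\im G_{x_\nu+u}/\im G_{x_\nu}$ therefore tends to some $w_u>0$, with
\begin{equation}\label{lim2}
|g_u|^2\sum_ds_d\,w_{u+d}\le w_u .
\end{equation}
Appendix A shows that (\ref{lim1}) and (\ref{lim2}) force $g_u=m(E)$ for all $u$. Every subsequential limit is thus $m(E)$. \hfill$\square$

\subsection{Arbitrary spins}

\begin{result}\label{th:bound}
For every proper type $x$ and every compact set $K\subset\mathbb R\setminus\{0\}$, there are constants $\kappa_1,\kappa_2>0$ such that
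\[
\kappa_1\le\im G_x(E+i\eta)\le|G_x(E+i\eta)|\le\kappa_2,\qquad E\in K,\quad0<\eta\le1 .
\]
\end{result}

\noindent\emph{Proof.} Let $\im z_\nu>0$ and $z_\nu\to E\ne0$. Pass to a subsequence along which every $G_x(z_\nu)$ has a limit $g_x\in\mathbb C\cup\{\infty\}$. By compactness, it is enough to show that $g_x$ is finite and $\im g_x>0$ for proper $x$. Let $I$ now be the set of types with $g_x=\infty$. By (\ref{rec}),
\begin{equation}\label{zero}
g_x\ne0\quad\text{unless $x$ has a child in $I$.}
\end{equation}

\emph{(a) A reference type.} The radius (\ref{radius}) diverges when one angle tends to $\pi$. Choose an obtuse shape with $2t>|E|$. By Theorem \ref{th:sc}, every sufficiently large type $x_*$ in a sequence of this shape satisfies $\liminf\im G_{x_*}(z_\nu)>0$. Fix one such type.

Call $x$ \emph{real} if $g_x\ne0$ and $\im(1/G_x)\to0$. All members of $I$ are real. If $x$ is real, (\ref{imag}) gives $\im G_y\to0$ for each child $y$. Such a child is then real as well, unless $g_y=0$. Consequently:
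\begin{equation}\label{nopath}
\text{no path of types with $g\neq0$ leads from a real type to $x_*$.}
\end{equation}

\emph{(b) Where $I$ can lie.} A leaf has $g=-1/E$, so it is not in $I$. A proper type with an entry $2$ is $(2,n,n+1)$ up to order. It is joined in both directions to $(2,n+1,n)$, which has the same Green function. By (\ref{M}) it is not in $I$. So all children of a type $x\in I$ are proper.

Those children with $y\to x$ have $g_y=0$. The right side of (\ref{rec}) tends to zero, while $E\neq0$. There must therefore be a child $y$ with $g_y\ne0$ for which the reverse step fails. By section 3.3, up to order,
\begin{equation}\label{form}
y=(a,b,c)\text{ is right},\qquad x=(a+\epsilon,\,b+\epsilon',\,c),\qquad g_y\ne0 .
\end{equation}

In particular, the entries of $x$ are at least $3$, and $c$ is a largest entry. Since $x\to y$, we have $P_3(x)\ne0$, so $x$ is not right. Two members of $I$ that differ by a step with $\epsilon=-\epsilon'$ would then be joined in both directions. This is excluded by (\ref{M}).

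\emph{(c) A member of least perimeter.} Suppose that $I$ is not empty, and let $x=(n_1,n_2,c)\in I$ have the least perimeter $L$. We claim that $n_1=c$ or $n_2=c$.

Assume instead that $n_1,n_2<c$. Consider $y_1=x-(0,1,1)$ and $y_2=x-(1,0,1)$. We have
\[
P_1(y_1)=(n_2-1)^2+(c-1)^2-n_1^2-1>0,
\]
and similarly $P_2(y_2)>0$. Both are therefore proper types joined to $x$ in both directions. Appendix B shows that
\begin{equation}\label{half}
S_{xy_k}/S_{y_kx}>\tfrac12,\qquad k=1,2 .
\end{equation}

The only child of $y_k$ in $I$ is $x$. Indeed, any other child either has perimeter below $L$, or differs from $x$ by a step with $\epsilon=-\epsilon'$. Since $g_{y_k}=0$, multiplying (\ref{rec}) at $y_k$ by $G_{y_k}$ gives $S_{y_kx}G_{y_k}G_x\to-1$. Inequality (\ref{M}) then yields $\sum_{k=1,2}S_{xy_k}/S_{y_kx}\le1$. This contradicts (\ref{half}) and proves the claim.

Comparing with (\ref{form}), every member of $I$ with perimeter $L$ has, up to order, the form
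\begin{equation}\label{exc}
x=(a\pm1,c,c),\qquad y=(a,c-1,c),\qquad a^2=2c,\quad a\ge4,
\end{equation}
where $x\to y$ and $g_y\ne0$.

\emph{(d) Conclusion.} In appendix C we construct a path of types with $g\ne0$ from a type (\ref{exc}) to $x_*$. This contradicts (\ref{nopath}), so $I$ is empty. By (\ref{zero}), every $g_x$ is then finite and non-zero. A proper type with $\im g_x=0$ would be real, and section 3.3 provides a path from it to $x_*$. This again contradicts (\ref{nopath}). \hfill$\square$

\subsection{Spectral type}

Consider a source with several active vertices. Arcs at different vertices are attached independently. The sector it generates is therefore the tensor product of the spaces $\ell^2(T_{x_v})$, and $\C[N]=\sum_vN(v)\,\C_{x_v}$.

\begin{result}\label{th:main}
Suppose that the real lapse $N$ is non-zero at one or more active vertices of the source. On the sector it generates, $\C[N]$ is unitarily equivalent to the direct sum of the zero operator on $\ell^2$ and multiplication by $E$ on $L^2(\mathbb R,dE;\ell^2)$. Its kernel is the intersection of the kernels of those $\C_{x_v}$ for which $N(v)\ne0$.
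\end{result}

\noindent\emph{Proof.} Start with one vertex. At any node of proper type, the diagonal element of the resolvent obeys (\ref{rec}) with at most one additional term. That term comes from the parent and has non-negative imaginary part. The node has a proper child, so Theorem \ref{th:bound} bounds the diagonal element near each $E\ne0$. The spectral measure of the node is thus absolutely continuous away from zero.

For a leaf, $\C\delta_{\rm leaf}=a\,\delta_{\rm parent}$. Hence $E^2d\mu_{\rm leaf}=a^2d\mu_{\rm parent}$, and the same conclusion holds. The nodes form a basis, so $\C_x$ has no singular spectrum outside zero.

Cutting the tree at depth $l$ is a perturbation of finite rank. By the Kato--Rosenblum theorem \cite[theorem XI.8]{RS}, it preserves the absolutely continuous part up to unitary equivalence. The cut operator contains one summand $\C_y$ for each proper node at depth $l$. By Theorem \ref{th:bound}, each summand has positive spectral density almost everywhere. The number of summands tends to infinity with $l$, because every proper node has a proper child and has flat descendants, which have at least two. So the multiplicity is infinite almost everywhere.

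A node of type $(2,n,n+1)$ has the two leaves $(1,n,n)$ and $(1,n+1,n+1)$ as children. One combination of them is annihilated by both $\hat H$ and $\hat H^\dagger$. Every tree $T_x$ with $x$ proper contains infinitely many such nodes, so the kernel is infinite dimensional.

With several vertices, $\C[N]$ is a direct sum of multiplications by $\sum_{v\in B}N(v)E_v$. Here $B$ runs over the subsets of the active vertices with $N(v)\neq0$. The empty subset gives the common kernel. Every other subset gives Lebesgue spectrum of infinite multiplicity. \hfill$\square$

\subsection{The point zero}

The behavior at $E=0$ depends on the type. The regularized group average of a source is
\begin{equation}
\frac1{2\pi}\int d\tau\,e^{-\eta|\tau|}\langle\delta_x,e^{i\tau\C}\delta_x\rangle=\frac1\pi\im G_x(i\eta).
\end{equation}
For sufficiently large types of a shape $\xi$, Theorem \ref{th:sc} shows that it stays bounded and bounded away from zero as $\eta\to0$. Its limit points tend to $1/\pi t$ as the spins grow. In particular, these sources are orthogonal to every normalizable solution.

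The opposite happens for $x=(3,n,n)$ with $n$ large. Each child $y$ then satisfies $y\to x$. Put $\rho=\sum_yS_{xy}/S_{yx}$.

For the steps that change $n_1$, equation (\ref{P}) gives $D_k(x)=O(n^{-1/2})$, while $|D_k(y)|$ is of order $n^{1/2}$. By (\ref{ratio}) they contribute $O(n^{-2})$ to $\rho$. The only other children are $(3,n\pm1,n\mp1)$. For these,
\[
D_1(x)\sim(2-\sqrt2)\sqrt{2n},\qquad D_1(y)\sim12^{1/4}\sqrt{2n}.
\]
Therefore $\rho\to(2-\sqrt2)^2/\sqrt3<1/5$.

For a node $\sigma$ of type $x$, let $\sigma yx$ be its grandchild of type $x$ reached through $y$. Define
\[
\hat R\,\delta_\sigma=\sum_y\frac{a_{xy}}{a_{yx}}\,\delta_{\sigma yx}.
\]
Then $\hat H^\dagger\hat R\,\delta_\sigma=\hat H\delta_\sigma$ and $\|\hat R^l\delta_x\|^2=\rho^l$. For all sufficiently large $n$, the state
\begin{equation}\label{sol}
\Psi=\sum_{l\ge0}(-\hat R)^l\delta_x,\qquad\|\Psi\|^2=\frac1{1-\rho},
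\end{equation}
satisfies $\C\Psi=0$ component by component. By essential self-adjointness it belongs to the kernel of $\C$. It is supported on infinitely many graphs, and $\hat H\Psi\ne0$. Alternating series of this kind appear in \cite{GMVM} as formal solutions. Here the series converges in norm, and it shows that $\mu_x(\{0\})\ge1-\rho>4/5$.

\section{Conclusions}

We have determined the symmetric euclidean HCO on trivalent spin networks up to unitary equivalence. In compact form, the Green function of a source of type $x=(n_1,n_2,n_3)$ obeys
\begin{equation}
-\frac1{G_x}=z+\sum_{(ijk)}\sum_{\epsilon,\epsilon'=\pm1}
\frac{D_k^2\,(\epsilon n_i-\epsilon'n_j)^2\,\big|(\epsilon n_i+\epsilon'n_j+1)^2-n_k^2\big|}{8n_in_jn_k^2}\;G_y ,
\end{equation}
where $y$ is $x$ with $(n_i,n_j)$ replaced by $(n_i+\epsilon,n_j+\epsilon')$. The order $z^{-2}$ term of (\ref{off}) returns the matrix elements considered in \cite{BDR}.

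The spectrum is $\mathbb R$, zero is the only eigenvalue, and there is no singular continuous spectrum. Under $e^{-i\tau\C[N]}$, every state orthogonal to the kernel therefore leaves each finite set of spin networks. At large generic spins the density is a semicircle of radius $2t$, with $t$ given by (\ref{radius}).

Two questions at $E=0$ remain open. We have not classified all normalizable solutions. We have also bounded the regularized group average without proving that it converges at fixed spins. The lorentzian term and vertices of higher valence are not covered. In those cases the states no longer form a tree with nearest-neighbor transitions, and (\ref{rec}) has to be replaced.

\appendix

\section{Uniqueness of the large spin limit}

Let $|g_u|$ be bounded above and away from zero. Assume (\ref{lim1}) and (\ref{lim2}), with $|E|<2t$ and $w>0$. The constant $m=m(E)$ also solves (\ref{lim1}). We write it as $m=e^{i\phi}/t$, with $0<\phi<\pi$. Define
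\[
K_{u,u+d}=t^{-1}s_d\,|g_u|^{1/2}|g_{u+d}|^{1/2},\qquad b_u=(w_u/|g_u|)^{1/2}.
\]
The matrix $K$ is symmetric, and its entries between neighbors are bounded above and away from zero. By (\ref{lim2}), the ratios of $b$ at neighboring points are uniformly bounded. The Cauchy--Schwarz inequality and (\ref{lim2}) give $Kb\le b$. For $f\in\ell^2(\Lambda)$ and $\varphi=f/b$, it follows that
\begin{equation}\label{gs}
\langle f,(1\pm K)f\rangle\ge\tfrac12\sum_{u,u'}K_{uu'}b_ub_{u'}\,|\varphi_u\pm\varphi_{u'}|^2 .
\end{equation}

The lower sign gives $K\le1$. For the upper sign, fix steps $d_1,d_2$ that are neighbors, and put $u'=u+d_1$, $u''=u+d_2$. Then
\[
2\varphi_u=(\varphi_u+\varphi_{u'})-(\varphi_{u'}+\varphi_{u''})+(\varphi_{u''}+\varphi_u).
\]
So the right side of (\ref{gs}) is at least a positive multiple of $\|f\|^2$. Hence $-\kappa\le K\le1$ for some $\kappa\in[0,1)$, which implies
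\begin{equation}\label{K2}
K^2\le(1-\kappa)K+\kappa .
\end{equation}

Subtract the equations (\ref{lim1}) for $g$ and for $m$. The bounded function $f_u=(g_u-m)/|g_u|^{1/2}$ then satisfies
\[
(Kf)_u=e^{-i\theta_u}f_u,\qquad\theta_u=\phi+\arg g_u\in[\phi,\phi+\pi].
\]
In particular, $\cos\theta_u\le|\cos\phi|<1$.

For $\alpha>0$, the function $f^\alpha_u=e^{-\alpha|u|}f_u$ is in $\ell^2$. It satisfies the same equation up to an error of norm $O(\alpha)\|f^\alpha\|$. Taking the expectation value of (\ref{K2}) in $f^\alpha$, we obtain
\[
\|f^\alpha\|^2\le\big[(1-\kappa)|\cos\phi|+\kappa+O(\alpha)\big]\,\|f^\alpha\|^2 .
\]
For small $\alpha$ the bracket is less than one. Therefore $f=0$, that is, $g=m$.

\section{An estimate for lowering steps}

Let $x$ be a type with $n_i,n_j\ge3$ and $n_i\ne n_j$. Let $y$ be obtained by lowering both entries by one, and suppose that $P_k(y)>0$. We show that $S_{xy}/S_{yx}>1/2$.

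Put $\Sigma=n_i+n_j$. Then $P_k(y)=P_k(x)-2(\Sigma-1)$, so $\theta=P_k(y)/P_k(x)$ lies in $(0,1)$. Also, $P_k(y)>0$ implies $\Sigma-2>n_k$, so $y$ is a proper type.

In $\Phi(n_i,n_j,n_k\pm1)$ only the factor $\Sigma^2-(n_k\pm1)^2$ changes. It is multiplied by
\[
\lambda_\pm=1-\frac{4(\Sigma-1)}{\Sigma^2-(n_k\pm1)^2}.
\]
The triangle inequality gives
\[
\Sigma^2-(n_k+1)^2-2P_k(x)=(n_k-1)^2-(n_i-n_j)^2\ge0 .
\]
Hence $\lambda_\pm\ge1-2(\Sigma-1)/P_k(x)=\theta$.

With $u_\pm=\Phi(n_i,n_j,n_k\pm1)^{1/4}$, equation (\ref{P}) gives
\[
D_k=\frac{8n_kP_k}{u_+^3+u_+^2u_-+u_+u_-^2+u_-^3}.
\]
From $x$ to $y$, the numerator is multiplied by $\theta$, and the denominator by at least $\theta^{3/4}$. So $0<D_k(y)<D_k(x)$. By (\ref{ratio}),
\[
\frac{S_{xy}}{S_{yx}}>\Big(1-\frac1{n_i}\Big)\Big(1-\frac1{n_j}\Big)\ge\frac23\cdot\frac34=\frac12 .
\]

\section{A path to the reference type}

We use the notation of section 5.2 and assume that $I$ is not empty. By (\ref{exc}), its least perimeter is $L\ge19$. The only possible member of perimeter $19$ is $(3,8,8)$. By (\ref{zero}), a type has $g\ne0$ if none of its children is in $I$. We build the path in four parts.

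\emph{First part.} With $x$ and $y$ as in (\ref{exc}), the following steps are allowed by (\ref{allowed}):
\[
x\to y\to y'=(a-1,c-1,c-1)\to y''=(a-2,c-2,c-1).
\]
We know that $g_y\neq0$. The children of $y'$ with larger perimeter are $(a,c,c-1)$ and $(a,c-1,c)$. They are right, so they are not in $I$. The step to $(a-1,c,c)$ is not allowed, since it raises two equal entries. All other children of $y'$ have perimeter below $L$. Hence $g_{y'}\ne0$.

\emph{Second part.} The type $y''$ is proper, and $|y''|\le L-4$. Every type of perimeter at most $L-4$ has $g\ne0$. Following section 3.3, we go from $y''$ to a flat type at constant perimeter. We then lower those of $p,q$ that exceed $4$, and afterwards raise those below $4$. This leads to $F(4,4)$, of perimeter $15$, without exceeding $L-4$.

\emph{Third part.} The children of a flat type have defect at most $3$. By (\ref{form}), a member of $I$ with defect at most $3$ comes from a right type with defect $e\le5$. In terms of $e$, equation (\ref{right}) reads
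\[
2(a-e)(b-e)=e^2-1,\qquad a,b>e .
\]
There is no solution for $e=1$. For $e=3$ the solutions are $(4,7,8)$ and $(5,5,7)$. For $e=5$ they are $(6,17,18)$, $(7,11,13)$ and $(8,9,12)$.

The resulting candidates with defect at most $3$ are
\begin{gather*}
(4,4,7),\quad(3,6,8),\quad(4,6,7),\quad(5,6,8),\\
(3,8,8),\quad(7,8,12),\quad(6,10,13),\quad(5,16,18).
\end{gather*}
Those in the first row have perimeter at most $19$ and are not in $I$. Those in the second row have defect $3$.

For $p,q\ge4$, a child of $F(p,q)$ with defect $3$ has its two smaller entries in $\{p,p+1\}\times\{q,q+1\}$. These entries never form one of the pairs $\{3,8\}$, $\{7,8\}$, $\{6,10\}$, $\{5,16\}$ along the route
\[
F(4,4)\to\dots\to F(4,11)\to\dots\to F(p_*,11)\to\dots\to F(p_*,q_*),
\]
whenever $p_*,q_*\ge17$. So $g\ne0$ along this route.

\emph{Fourth part.} Order $x_*$ so that its largest entry is last. Let $F(p_*,q_*)$ be the flat type reached from it by steps $(0,-1,1)$. Since $x_*$ is large and has a non-degenerate shape, $p_*,q_*\ge17$. Follow these steps in reverse.

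Along the way $P_3\le P_3(x_*)$. Because the shape is obtuse, $P_3(x_*)$ is negative and of order $|x_*|^2$. The same is then true of $P_3$ at all children of these types, and their largest entry is the third. By (\ref{form}), a member of $I$ with this perimeter and this ordering has $P_3=O(|x_*|)$. For $x_*$ large enough, none of these children is in $I$. So $g\ne0$ up to and including $x_*$, which completes the path.

\end{document}
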